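# A short proof of Kulik's criteria for absolute continuity and convergence in variation for functionals of a Poisson point measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. M. Kulik gave sufficient conditions, in terms of time stretching transformations, for absolute continuity and for convergence in variation of the laws of functionals of a Poisson point measure. We deduce all three of his criteria from one approximation statement. Beyond basic measure theory, the proof uses only Lebesgue's differentiation theorems and the maximal inequality, both on the real line. In the criterion for $L_p$ derivatives, it allows $p=1$ in every dimension.

## 1. Introduction

This paper contains a new proof of the main results of Kulik [9], namely Theorems 2.1–2.3 of that paper. They concern an $\mathbb R^m$-valued functional $f$ of a Poisson point measure and the matrix $\Sigma$ of its derivatives along $m$ commuting time stretchings. The first theorem says that the law of $f$ on the event $\{\det\Sigma\ne0\}$ is absolutely continuous. The other two say when convergence of functionals and of their derivatives implies convergence of the laws in variation. We do not repeat the applications to SDE's given in [9, Section 4].

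The proof in [9] follows Davydov's *stratification method* [5]. It constructs a measurable cross-section of the orbits, disintegrates the probability, and shows that the conditional measures have positive continuous densities. On each orbit it replaces $f$ by a $C^1$ map, using [7, Theorems 3.1.4 and 3.1.16] and hence Whitney's extension theorem. Convergence in variation is then taken from two separate finite-dimensional criteria, [2, Corollary 2.7] and [8, Theorem 3.1].

None of these steps is needed here. Let $\zeta$ be an independent vector, uniform in the unit cube. We show that, on $\{\det\Sigma\neq0\}$, the law of $f$ is close in variation to that of
$$f+\varepsilon\Sigma\zeta ,$$
which is plainly absolutely continuous. Under the hypotheses of either convergence theorem, the law of $f^n$ is close to *the same* measure. All three theorems follow. The only multidimensional estimate is Lemma 3.2, which is proved by induction on the coordinates and a comparison of masses.

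Several ideas are borrowed. Averaging over small admissible transformations is Davydov's *superstructure method* [5]. Joining two points by an axis-parallel path with vertices in a large set is the classical device behind [7, Theorem 3.1.4]. Selecting a Lipschitz set by a maximal function is familiar from Lipschitz truncation [1]. The continuity statement in Lemma 3.1 is a standard property of nonsingular group actions. Our contribution is to combine these ideas into a single argument that bypasses the finite-dimensional theory.

We also mention some related work. The one-dimensional convergence theorem is due to Davydov [4], and [2, 8] are its multidimensional successors. For Dirichlet structures, the counterpart of Theorem 2.1 is the energy image density property of Bouleau and Hirsch [3]. It was proved in general by Eriksson-Bique and Murugan [6], using a structure theorem of De Philippis and Rindler. When second derivatives exist, integration by parts gives quantitative bounds in variation; see [10] and the references there. These last two approaches assume Sobolev regularity, whereas the almost surely differentiable functionals considered below may jump along the orbits [9, subsection 4.3].

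## 2. Basic constructions and the main results

### 2.1. Basic constructions

The setting is that of [9]. Let $\mathbb U$ be a locally compact metric space and $\Pi$ a Borel measure on it, finite on bounded sets. Let $(\Omega,\mathcal F,P)$ be the space of locally finite configurations in $\mathbb R^+\times\mathbb U$, with the law of the Poisson point measure of intensity $dt\,\Pi(dv)$. Random variables are fixed measurable functions on $\Omega$.

We write $|\cdot|$ for the maximum norm on $\mathbb R^m$, $e_i$ for the coordinate vectors and $\lambda^m$ for Lebesgue measure. The symbol $\|\cdot\|$ denotes the operator norm of a matrix or the total variation norm of a measure.

**Definition 2.1.** A *differential grid* $\mathcal G$ of dimension $m$ consists of bounded intervals $[a_i,b_i)\subset\mathbb R^+$, bounded Borel sets $\Gamma_i\subset\mathbb U$ and functions $h_i\in L_2\cap L_\infty(\mathbb R^+)$, $i\le m$. The *cells* $[a_i,b_i)\times\Gamma_i$ must be disjoint, and $Jh_i(x)=\int_0^xh_i$ must be positive on $(a_i,b_i)$ and zero elsewhere.

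Boundedness of the intervals is implicit in [9], which works with their midpoints. We fix a grid throughout and put $c=\max_i\|h_i\|_{L_\infty}$.

Let $\varphi^i_t$ be the flow of the equation $x'=Jh_i(x)$. It maps $[a_i,b_i)$ onto itself and, by Gronwall's lemma, is Lipschitz with constant $e^{c|t|}$. For $z\in\mathbb R^m$, the *time stretching* $T_z:\Omega\to\Omega$ moves each point $(\tau,v)$ of the $i$-th cell to $(\varphi^i_{-z_i}\tau,v)$ and fixes the points outside the cells. The map $(\omega,z)\mapsto T_z\omega$ is jointly measurable. Since the cells are disjoint and invariant, $T_{y+z}=T_yT_z$.

**Definition 2.2.** A random variable $u$ is *a.s. differentiable*, with derivatives $D_iu$, if almost surely
$$\frac{u\circ T_{te_i}-u}{t}\to D_iu,\qquad t\to0,\quad i=1,\dots,m.$$
It is *$L_p$ differentiable* if $u\in L_p$ and this convergence holds in $L_p$.

For a vector $f=(f_1,\dots,f_m)$ with differentiable components, let $\Sigma$ be the matrix with columns $D_1f,\dots,D_mf$, and put $\mathcal N(f)=\{\det\Sigma\ne0\}$.

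### 2.2. Criteria for absolute continuity and convergence in variation

**Theorem 2.1.** *Suppose that each component of $f$ is either a.s. differentiable or $L_p$ differentiable for some $p\ge1$. Then*
$$P|_{\mathcal N(f)}\circ f^{-1}\ll\lambda^m.$$

**Theorem 2.2.** *Let $f$ be as in Theorem 2.1, and let the vectors $f^n$ have $L_1$ differentiable components. Suppose that $f^n\to f$ in probability and $D_if^n_j\to D_if_j$ in $L_1$ for all $i,j$. Then, for every measurable $A\subset\mathcal N(f)$,*
$$\big\|P|_A\circ(f^n)^{-1}-P|_A\circ f^{-1}\big\|\to0.\tag{2.1}$$

This contains Theorem 2.2 of [9], where differentiability and both convergences are assumed in $L_m$. For a.s. derivatives a further hypothesis is needed.

**Definition 2.3.** Random variables $u_n$ have *uniformly dominated increments* on $\Omega'\in\mathcal F$ if there are a random variable $\varrho$, positive a.s., and jointly measurable real functions $G_i(\omega,t)$, nondecreasing in $t$ for almost all $\omega$, such that
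$$|u_n(T_y\omega)-u_n(T_z\omega)|\le\sum_{i=1}^m|G_i(\omega,y_i)-G_i(\omega,z_i)|\tag{2.2}$$
for all $n$, whenever $|y|,|z|<\varrho(\omega)$ and $T_y\omega,T_z\omega\in\Omega'$.

**Theorem 2.3.** *Let $f$ be as in Theorem 2.1, and let the vectors $f^n$ have a.s. differentiable components. Suppose that $f^n_j\to f_j$ and $D_if^n_j\to D_if_j$ in probability for all $i,j$, and that each sequence $\{f^n_j\}_n$ has uniformly dominated increments on $\Omega'$. Then (2.1) holds for every measurable $A\subset\mathcal N(f)\cap\Omega'$.*

## 3. The averaging method and proofs of Theorems 2.1–2.3

We use two textbook facts about functions of one variable [11, Chapter 3].

**(L)** The primitive of an integrable function $w$ has derivative $w$ almost everywhere. A nondecreasing function $V$ on $[s,t]$ is differentiable almost everywhere, and $\int_s^tV'\le V(t)-V(s)$.

**(M)** For $w\in L_1(\mathbb R)$ and $a>0$, the maximal function $Mw(s)=\sup_{t\ne0}t^{-1}\int_s^{s+t}|w|$ satisfies $\lambda^1\{Mw\ge a\}\le3\|w\|_{L_1}/a$.

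### 3.1. Transformations generated by a grid

**Lemma 3.1.**

1. *$P\circ T_z^{-1}\ll P$ for all $z$. If $\sum_k\mathsf E|\xi_k|<\infty$, then $\sum_k\int_{-2}^2|\xi_k(T_{se_i}\omega)|\,ds<\infty$ almost surely.*
2. *As $z\to0$, $\|\mu\circ T_z^{-1}-\mu\|\to0$ for every finite measure $\mu\ll P$, and $\xi\circ T_z\to\xi$ in probability for every real random variable $\xi$.*
3. *Let $\rho$ be a random variable with $0<\rho\le1$ a.s. Suppose that, for almost all $\omega$, the functions $s\mapsto\xi_n(T_{se_i}\omega)$ tend to $0$ in measure on $[-\rho(\omega),\rho(\omega)]$. Then $\xi_n\to0$ in probability.*

*Proof.* 1. Let $N$ be the total number of points in the cells. It is a.s. finite, and $N\circ T_z=N$. Condition on the configuration outside the cells, on the number of points in each cell and on their $\mathbb U$-coordinates. The time coordinates are then independent and uniform on their intervals. By the Lipschitz bound, $\varphi^i_{-t}$ sends the uniform law to a law at most $e^{c|t|}$ times as large. Hence
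$$\mathsf E|\xi\circ T_z|\le\mathsf E\,e^{c|z|N}|\xi|.$$
This gives the first claim. Applied to $e^{-2cN}\xi$, it also gives $\mathsf E\big[e^{-2cN}\int_{-2}^2|\xi\circ T_{se_i}|\,ds\big]\le4\mathsf E|\xi|$, and the second claim follows.

2. Put $\pi(\omega,y)=T_y\omega$, and let $\gamma$ be the standard Gaussian measure on $\mathbb R^m$. If $P(T_y^{-1}B)=0$ for some $y$, then $P(B)=0$ by statement 1 with $z=-y$. So $\mu\ll P\ll(P\otimes\gamma)\circ\pi^{-1}$. Composing the Radon–Nikodym density with $\pi$, we see that $\mu$ is the image under $\pi$ of a finite measure $\psi(\omega,y)\,P(d\omega)\,dy$. Then $\mu\circ T_z^{-1}$ is the image of $\psi(\omega,y-z)\,P(d\omega)\,dy$, and
$$\|\mu\circ T_z^{-1}-\mu\|\le\mathsf E\int|\psi(\omega,y-z)-\psi(\omega,y)|\,dy\to0$$
by continuity of shifts in $L_1(\mathbb R^m)$ and dominated convergence. Taking $\mu=P|_B$ and evaluating on $\Omega\setminus B$, we get
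$$P(B\setminus T_z^{-1}B)\to0.\tag{3.1}$$
Summing (3.1) over the sets $B=\{k\eta\le\xi<(k+1)\eta\}$, $k\in\mathbb Z$, gives $P(|\xi\circ T_z-\xi|\ge\eta)\to0$.

3. By Fubini's theorem, $\xi_n\to0$ in measure with respect to the finite measure
$$P'(B)=\int_{-1}^1P\big(T_{se_i}^{-1}B\cap\{\rho\ge|s|\}\big)\,ds.$$
By (3.1), the lower limit of the integrand as $s\to0$ is at least $P(B)$. Therefore $P\ll P'$. ∎

### 3.2. Maps close to the identity along coordinate lines

Let $Q=[0,1]^m$ and $\lambda=\lambda^m|_Q$.

**Lemma 3.2.** *Let $g:Q\to\mathbb R^m$ and $K\subset Q$ be Borel, and let $0<\eta\le1/(2m)$. Suppose that $|g|\le\eta$ on $K$ and that, for every $x\in K$ and every $i$,*
$$|g(x+te_i)-g(x)|\le\eta|t|\quad\text{for almost all $t$ such that }x+te_i\in K.\tag{3.2}$$
*Then, with a constant $C$ depending only on $m$,*
$$\|\lambda\circ(\mathrm{id}+g)^{-1}-\lambda\|\le C\big(\eta+\lambda(Q\setminus K)\big).$$

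*Proof.* Let $M_k$ be the operator $M$ acting in the $k$-th variable. Put $K_0=K$ and
$$K_k=\big\{x\in K_{k-1}:\ M_k\mathbf 1_{Q\setminus K_{k-1}}(x)<\tfrac12\big\},\qquad k=1,\dots,m.$$
These sets are Borel, since rational $t$ suffice in the definition of $M$. By (M) and Fubini's theorem, $\lambda(Q\setminus K_k)\le7\lambda(Q\setminus K_{k-1})$.

We claim that, if $x,y\in K_k$ and $x_j=y_j$ for all $j>k$, then
$$|g(x)-g(y)|\le\eta\sum_{j\le k}|x_j-y_j|.\tag{3.3}$$
This is trivial for $k=0$. In the induction step we may assume $x_k\ne y_k$. Let $x^t,y^t$ be the points $x,y$ with the $k$-th coordinate replaced by $t$. On the interval between $x_k$ and $y_k$, each of the conditions $x^t\in K_{k-1}$ and $y^t\in K_{k-1}$ holds on more than half of the length. So both hold on a set of positive measure. Choose $t$ in this set, avoiding the exceptional values in (3.2) for $x$ and $y$. Going from $x$ to $y$ through $x^t$ and $y^t$, we get
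$$|g(x)-g(y)|\le\eta|x_k-t|+\eta\sum_{j<k}|x_j-y_j|+\eta|t-y_k|,$$
which is (3.3).

Put $F=\mathrm{id}+g$. By (3.3), $|F(x)-F(y)|\ge(1-m\eta)|x-y|$ on $K_m$. Hence the preimage in $K_m$ of a cube of side $r$ lies in a cube of side $r/(1-m\eta)$. Covering Borel sets by cubes, we see that $\alpha=\lambda|_{K_m}\circ F^{-1}$ is at most $(1-m\eta)^{-m}\lambda^m$. Also, $F(K_m)\subset[-\eta,1+\eta]^m$. Thus both $\alpha$ and $\lambda$ lie below the measure
$$\beta=(1-m\eta)^{-m}\lambda^m|_{[-\eta,1+\eta]^m},$$
whose mass is $b=\big(\frac{1+2\eta}{1-m\eta}\big)^m=1+O(\eta)$. Consequently,
$$\|\lambda\circ F^{-1}-\lambda\|\le\lambda(Q\setminus K_m)+\|\beta-\alpha\|+\|\beta-\lambda\|=2\lambda(Q\setminus K_m)+2(b-1).$$
It remains to recall that $\lambda(Q\setminus K_m)\le7^m\lambda(Q\setminus K)$. ∎

### 3.3. Difference quotients

The hypotheses of the three theorems have a common one-dimensional consequence. Given $\Omega'\in\mathcal F$ and random variables $u,d$, put
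$$S^i_\varepsilon(u,d)(\omega)=\operatorname*{ess\,sup}_{0<|t|\le\varepsilon}\ \mathbf 1_{\Omega'}(T_{te_i}\omega)\left|\frac{u(T_{te_i}\omega)-u(\omega)}t-d(\omega)\right|.$$
The essential supremum is taken with respect to Lebesgue measure, so it is measurable in $\omega$ by Fubini's theorem.

**Lemma 3.3.** *Fix $i$, and let $\varepsilon_n\to0+$. Then*
$$\mathbf 1_{\Omega'}\,S^i_{\varepsilon_n}(u_n,d)\to0\quad\text{in probability}\tag{3.4}$$
*in each of the following cases:*

- (a) *$\Omega'=\Omega$, $u_n=u$ is a.s. differentiable, and $d=D_iu$;*
- (b) *$\Omega'=\Omega$, the $u_n$ are $L_1$ differentiable, and $D_iu_n\to d$ in $L_1$;*
- (c) *the $u_n$ are a.s. differentiable and have uniformly dominated increments on $\Omega'$, and $D_iu_n\to d$ in probability.*

*Proof.* Case (a) is immediate from Definition 2.2. In the other cases the hypotheses pass to subsequences, so it suffices to prove (3.4) along some subsequence. For a given $\omega$, put
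$$O=\{s:T_{se_i}\omega\in\Omega'\},\qquad U_n(s)=u_n(T_{se_i}\omega),$$
$$w_n(s)=\mathbf 1_O(s)\,D_iu_n(T_{se_i}\omega),\qquad w(s)=\mathbf 1_O(s)\,d(T_{se_i}\omega).$$
We shall find a subsequence and a random variable $\rho\in(0,1]$ such that, for almost all $\omega$, the following holds on $I=[-2\rho,2\rho]$.

($*$) *$w_n\to w$ in $L_1(I)$, and there is a function $R$ with $R'=0$ a.e. on $O\cap I$ such that, for all $n$ and all $s,t\in O\cap I$ outside a null set,*
$$\Big|U_n(t)-U_n(s)-\int_s^tw_n\Big|\le|R(t)-R(s)|.\tag{3.5}$$

*Case (b).* Take $\rho=1$ and $R=0$. By statement 1 of Lemma 3.1, an integrable random variable is integrable over $s\in I$ along almost every orbit. By the same statement, a sequence converging in $L_1(P)$ has a subsequence converging in $L_1(I)$ along almost every orbit. Applied to $D_iu_n\to d$, this gives $w_n\to w$. Applied to the difference quotients of a fixed $u_n$, it gives $(U_n(\cdot+t_k)-U_n)/t_k\to w_n$ in $L_1(I)$ for some $t_k\to0$. So $w_n$ is the distributional derivative of $U_n$, and $U_n$ agrees a.e. with a primitive of $w_n$. This is (3.5).

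*Case (c).* Take $\rho=1\wedge(\varrho/3)$ and a subsequence along which $D_iu_n\to d$ almost surely. Put
$$G=G_i(\omega,\cdot),\qquad R(t)=G(t)-\int_0^t\mathbf 1_OG'.$$
By (L), $R'=0$ a.e. on $O$. Since $P\circ T_{se_i}^{-1}\ll P$, Fubini's theorem shows that, for almost all $\omega$, we have $U_n'=w_n\to w$ a.e. on $O$.

By (2.2), both functions $G\pm U_n$ are nondecreasing on $O\cap I$. Given $s<t$ in this set, extend each of them from $O\cap[s,t]$ to a nondecreasing function on $[s,t]$ by taking the running supremum. Almost every point of $O\cap[s,t]$ is a non-isolated point of this set at which $G$, $U_n$ and the extensions are differentiable. At such points the extensions have derivatives $G'\pm U_n'$. These are nonnegative, so $|w_n|\le G'$ a.e. on $I$, and $w_n\to w$ in $L_1(I)$ by dominated convergence. Moreover, (L) gives
$$\int_{O\cap[s,t]}(G'\pm w_n)\le G(t)-G(s)\pm\big(U_n(t)-U_n(s)\big).$$
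These two inequalities together are (3.5).

Now assume ($*$). For almost all $s\in O\cap[-\rho,\rho]$ and all $n$ with $\varepsilon_n\le\rho$,
$$S^i_{\varepsilon_n}(u_n,d)(T_{se_i}\omega)\le M\big(\mathbf 1_I(w_n-w)\big)(s)+\sup_{0<|t|\le\varepsilon_n}\left(\Big|\frac1t\int_s^{s+t}w-w(s)\Big|+\frac{|R(s+t)-R(s)|}{|t|}\right).$$
The first term tends to $0$ in measure by (M). The second tends to $0$ for almost all such $s$, by (L) and because $R'(s)=0$. Statement 3 of Lemma 3.1 now gives (3.4). ∎

### 3.4. Approximation of the laws

Let $f$ be as in Theorem 2.1, let $A\subset\mathcal N(f)$ be measurable, and put $\mu=P|_A$. Denote by $\kappa_\varepsilon$ the image of $\mu\otimes\lambda$ under
$$(\omega,z)\mapsto f(\omega)+\varepsilon\Sigma(\omega)z.$$
It is a mixture of uniform laws on nondegenerate parallelepipeds, so $\kappa_\varepsilon\ll\lambda^m$.

**Proposition 3.1.** *Let $A\subset\Omega'$ and $\varepsilon_n\to0+$. Suppose that $(f^n-f)/\varepsilon_n\to0$ in probability, and that (3.4) holds with $u_n=f^n_j$ and $d=D_if_j$ for all $i,j$. Then*
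$$\|\mu\circ(f^n)^{-1}-\kappa_{\varepsilon_n}\|\to0.$$

*Proof.* Let $\theta_n$ be the image of $\mu\otimes\lambda$ under $(\omega,z)\mapsto f^n(T_{\varepsilon_nz}\omega)$. By statement 2 of Lemma 3.1,
$$\|\theta_n-\mu\circ(f^n)^{-1}\|\le\delta_n:=\sup_{|y|\le\varepsilon_n}\|\mu\circ T_y^{-1}-\mu\|\to0.$$
So we only have to compare $\theta_n$ with $\kappa_{\varepsilon_n}$. For $\omega\in A$ and $z\in Q$, define $g_n(\omega,z)$ by
$$f^n(T_{\varepsilon_nz}\omega)=f(\omega)+\varepsilon_n\Sigma(\omega)\big(z+g_n(\omega,z)\big).\tag{3.6}$$
We shall apply Lemma 3.2 to $g_n(\omega,\cdot)$.

Put $S_n=\max_{i,j}S^i_{\varepsilon_n}(f^n_j,D_if_j)$ on $\Omega'$, and $S_n=+\infty$ elsewhere. Writing $\omega'=T_{\varepsilon_nz}\omega$, put
$$\sigma_n(\omega,z)=\|\Sigma(\omega)^{-1}\|\,\big(S_n(\omega')+\|\Sigma(\omega')-\Sigma(\omega)\|\big).$$
For each fixed $z\in Q$, we have $\sigma_n(\cdot,z)\to0$ in $\mu$-measure. Indeed, since $A\subset\Omega'$,
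$$\mu(S_n\circ T_{\varepsilon_nz}>\eta)\le\mu(S_n>\eta)+\delta_n\to0$$
for every $\eta>0$, and $\Sigma\circ T_{\varepsilon_nz}\to\Sigma$ in probability by Lemma 3.1.

By (3.6) and the group property,
$$g_n(\omega,z+te_i)-g_n(\omega,z)=t\,\Sigma(\omega)^{-1}\left[\frac{f^n(T_{\varepsilon_nte_i}\omega')-f^n(\omega')}{\varepsilon_nt}-\Sigma(\omega)e_i\right].$$
If $\sigma_n(\omega,z+te_i)<\infty$, then $T_{\varepsilon_nte_i}\omega'\in\Omega'$. Hence, for all $\omega\in A$, $z\in Q$ and $i$,
$$|g_n(\omega,z+te_i)-g_n(\omega,z)|\le|t|\,\sigma_n(\omega,z)\tag{3.7}$$
for almost all $t$ such that $z+te_i\in Q$ and $\sigma_n(\omega,z+te_i)<\infty$.

Apply (3.7) along the path with vertices $z^k=(z_1,\dots,z_k,0,\dots,0)$, $k=0,\dots,m$. By Fubini's theorem, for almost all $(\omega,z)$,
$$|g_n(\omega,z)|\le|g_n(\omega,0)|+\sum_{k=0}^m\sigma_n(\omega,z^k).$$
Here $g_n(\cdot,0)=\Sigma^{-1}(f^n-f)/\varepsilon_n$, so for each fixed $z$ the right-hand side tends to $0$ in $\mu$-measure. It follows that $|g_n|+\sigma_n\to0$ in $\mu\otimes\lambda$-measure.

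Fix $0<\eta\le1/(2m)$. By (3.7), Lemma 3.2 applies to $g_n(\omega,\cdot)$ with
$$K=\{z\in Q:\ |g_n(\omega,z)|+\sigma_n(\omega,z)\le\eta\}.$$
Push the two measures in that lemma forward by $y\mapsto f(\omega)+\varepsilon_n\Sigma(\omega)y$ and integrate with respect to $\mu$. By (3.6), this gives
$$\|\theta_n-\kappa_{\varepsilon_n}\|\le C\Big(\eta+(\mu\otimes\lambda)\big(|g_n|+\sigma_n>\eta\big)\Big).$$
Let $n\to\infty$, and then $\eta\to0$. ∎

### 3.5. Proof of Theorem 2.1

Take $f^n=f$ and $\Omega'=\Omega$. Since $L_p$ differentiability implies $L_1$ differentiability, each component of $f$ falls under case (a) or (b) of Lemma 3.3. By Proposition 3.1, for every measurable $A\subset\mathcal N(f)$ and every sequence $\varepsilon_n\to0+$,
$$\|P|_A\circ f^{-1}-\kappa_{\varepsilon_n}\|\to0.\tag{3.8}$$
A limit in variation of absolutely continuous measures is absolutely continuous. It remains to take $A=\mathcal N(f)$. ∎

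### 3.6. Proofs of Theorems 2.2 and 2.3

Put $\varepsilon_n=n^{-1}+\big(\mathsf E(1\wedge|f^n-f|)\big)^{1/2}$. Then $\varepsilon_n\to0$, and $(f^n-f)/\varepsilon_n\to0$ in probability by Markov's inequality. Condition (3.4) holds for $u_n=f^n_j$ and $d=D_if_j$, by case (b) of Lemma 3.3 in Theorem 2.2 and by case (c) in Theorem 2.3. So Proposition 3.1 gives
$$\|P|_A\circ(f^n)^{-1}-\kappa_{\varepsilon_n}\|\to0.$$
Together with (3.8), this proves (2.1). ∎

## References

[1] E. Acerbi, N. Fusco, *Semicontinuity problems in the calculus of variations*, Arch. Rational Mech. Anal. 86 (1984), 125–145.

[2] D. E. Aleksandrova, V. I. Bogachev, A. Yu. Pilipenko, *On the convergence of induced measures in variation*, Sb. Math. 190 (1999), 1229–1245.

[3] N. Bouleau, F. Hirsch, *Dirichlet Forms and Analysis on Wiener Space*, de Gruyter, 1991.

[4] Yu. A. Davydov, *Convergence on variation of one-dimensional image-measures*, J. Math. Sci. 75 (1995), 1903–1909.

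[5] Yu. A. Davydov, M. A. Lifshits, N. V. Smorodina, *Local Properties of Distributions of Stochastic Functionals*, Amer. Math. Soc., 1998.

[6] S. Eriksson-Bique, M. Murugan, *On the energy image density conjecture of Bouleau and Hirsch*, arXiv:2510.13659.

[7] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[8] A. M. Kulik, *On a convergence in variation for distributions of solutions of SDE's with jumps*, Random Oper. Stochastic Equations 13 (2005).

[9] A. M. Kulik, *Absolute continuity and convergence in variation for distributions of functionals of Poisson point measure*, arXiv:0803.2389.

[10] E. Kosov, A. Zhukova, *Estimates of the total variation distance between laws of Sobolev mappings on Gaussian spaces*, arXiv:2607.25645.

[11] E. M. Stein, R. Shakarchi, *Real Analysis*, Princeton Univ. Press, 2005.
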